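\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[noend,ruled,noline,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}
\SetKwInOut{Input}{Input}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\AD}{\textsc{AD}}
\newcommand{\CL}{\textsc{CL}}
\newcommand{\PCP}{\textsc{PCP}}

\title{Optimal Matching under Local Metric Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

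\begin{abstract}
Matching private points to public points at minimum total distance is a basic step in task assignment, domain adaptation and nonparametric testing. Under local metric privacy, the owner of each point randomizes it before a server sees anything. For $n$ points in $\R^d$, Hu, Nguyen and Rahimian showed that the optimal excess cost lies between $\Omega(n\min\{d,\log n\}/\eps)$ and $O(n\min\{d,n\}/\eps)$, and left the rate in high dimension open.

We determine this rate up to a universal constant for all $n$ and $d$. With $s=\min\{n,d\}$, it is
\[
\Theta\Big(\frac n\eps\cdot\min\big\{s,\sqrt{s\log(2n/s)}\big\}\Big).
\]
In particular, for $d\ge n$ the answer is $\Theta(n^{3/2}/\eps)$, so neither of the earlier bounds is tight. In general metric spaces the rate is $\Theta(n^2/\eps)$. These results concern protocols in which each agent sends one message. We also show that interaction removes the polynomial loss: in every metric space, an interactive local protocol has excess cost $O(n\log^3 n/\eps)$, which is within a factor $O(\log^2 n)$ of what a trusted server can guarantee in high dimension.
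\end{abstract}

\section{Introduction}

Many assignment problems have one public side and one sensitive side. A platform knows its tasks but should not learn the exact attributes of its workers, and an analyst who aligns confidential records with a public reference sample should not learn the records. Metric privacy~\citep{chatzikokolakis,andres} is designed for such data. It requires nearby inputs to be hard to tell apart, so that coarse information can be used while fine information stays hidden. In its local form, each person enforces this guarantee on her own and the server need not be trusted.

The usual local mechanism adds multivariate Laplace noise to the private point. The noise has length about $d/\eps$ in dimension $d$. This is acceptable for locations on a map, but it is a serious loss for learned embeddings, to which metric privacy is also applied~\citep{feyisetan}.

\citet{hu} recently studied this loss for minimum-cost matching. They showed that with a trusted server the optimal error per agent is $\Theta(\min\{d,\log n\}/\eps)$. Their best local mechanism has error $O(\min\{d,n\}/\eps)$ per agent, and their only lower bound is the one for a trusted server. The two bounds agree when $d\le\log n$ and are exponentially far apart when $d\ge n$. They leave the optimal local rate in high dimension as an open problem. In this paper, we solve that problem.

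\paragraph{The model.}
There are $n$ public points $y_1,\dots,y_n$ and $n$ agents, and agent $i$ holds a private point $x_i$. A server communicates with the agents and outputs a permutation $\pi$. Its \emph{excess cost} is
\[
\sum_{i=1}^n\dist(x_i,y_{\pi(i)})-\min_{\pi^*}\sum_{i=1}^n\dist(x_i,y_{\pi^*(i)}).
\]
Moving $x_i$ by a distance $\delta$ may change the probability of anything that agent $i$ says by a factor of at most $e^{\eps\delta}$. In a \emph{non-interactive} protocol, which is the local model of~\citep{hu}, each agent sends a single message. In an \emph{interactive} protocol, the server may question the agents adaptively. The points are not assumed to lie in a bounded set. Section~\ref{sec:prelim} gives the formal definitions.

\paragraph{Our results.}
Throughout the paper, $n\ge2$ and
\[
s=\min\{n,d\},\qquad \lambda=\log_2(2n/s)\ge1,\qquad \kappa=\min\{s,\sqrt{s\lambda}\}.
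\]
Our first main result, proved in Section~\ref{sec:nonint}, gives the non-interactive rate in every dimension.

\begin{theorem*}
For any $n$ public points in $\R^d$, there is a non-interactive $\eps$-private protocol with expected excess cost $O(n\kappa/\eps)$ on every input. For some public points in $\R^d$, every non-interactive $\eps$-private protocol has expected excess cost $\Omega(n\kappa/\eps)$ on some input.
\end{theorem*}

The error per agent is therefore of order $d/\eps$ for $d\le\log n$, of order $\sqrt{d\log(2n/d)}/\eps$ for $\log n\le d\le n$, and of order $\sqrt n/\eps$ for $d\ge n$.

For the upper bound, an agent first names a public point that is nearly her closest one. Relative to this anchor, her distances to all the public points are determined, in a stable way, by one scalar and $n$ linear functionals. Laplace noise is long, but its projection on any one direction is short, and this already gives error $O(\sqrt{s\log n}/\eps)$. A sequence of private corrections then replaces $\log n$ by $\log(2n/s)$. The message reveals all $n$ distances to this accuracy, so it is not specific to matching.

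For the lower bound, we build instances in which each agent holds a long secret and only a short window of it matters. The window is determined by the inputs of other agents, so she cannot spend her privacy budget on it. The same instances show that the rate in general metric spaces is $\Theta(n^2/\eps)$.

This obstacle disappears if the server can ask follow-up questions. Our second main result, proved in Section~\ref{sec:int}, shows that almost nothing else stands in the way.

\begin{theorem*}
In every metric space, there is an interactive $\eps$-private protocol with expected excess cost $O(n\log^3 n/\eps)$ on every input.
\end{theorem*}

Here the server searches for optimal dual prices with a cutting-plane method, and an agent pays in privacy only when she supplies a cut. Only $O(n\log n)$ cuts are needed in total.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l||c|c|}
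\hline
Protocol & Space & Previous bounds & This paper\\ \hline\hline
Non-interactive & $\R^d$ & $\Omega(\min\{d,\log n\})$, \ $O(s)$ & $\Theta(\min\{s,\sqrt{s\log(2n/s)}\})$\\ \hline
Non-interactive & general & $\Omega(\log n)$, \ $O(n)$ & $\Theta(n)$\\ \hline
Interactive & general & $\Omega(\log n)$, \ $O(n)$ & $O(\log^3 n)$\\ \hline
Trusted server & $\R^d$ & $\Theta(\min\{d,\log n\})$ & \\ \hline
\end{tabular}
\caption{\small Worst-case expected excess cost in units of $n/\eps$. The previous bounds are from \citet{hu}. They state the $O(n)$ bound for $\R^d$, but the mechanism needs only the triangle inequality.}
\label{t:summary}
\end{table}

Table~\ref{t:summary} summarizes the bounds. Our results are information-theoretic. A simplified version of the non-interactive protocol takes polynomial time and is optimal whenever $d\le n^{1-\Omega(1)}$ (Corollary~\ref{cor:fast}), but we make no claim about the running time of the other protocols. We do not determine the exact power of $\log n$ in the interactive rate.

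\paragraph{Related work.}
The closest work is that of \citet{hu}, who formulated the problem and proved the previous bounds in Table~\ref{t:summary}. Private matching has also been studied with private edge weights~\citep{sealfon} and under joint differential privacy~\citep{hsu}. The local model of differential privacy is developed in~\citep{klnrs,duchi}, and \citet{joseph} prove exponential separations between its levels of interaction for other problems.

Our mechanisms are built from the exponential mechanism~\citep{mcsherry}, Laplace noise in a general norm~\citep{hardttalwar}, and the sparse vector technique~\citep{dnrrv,dworkroth}. Describing a point relative to its nearest public point is a device from terminal embeddings~\citep{mmmr,narayanan}. The logarithm that a union bound adds to the error of private queries has been reduced or removed in several other settings~\citep{steinke,ghazi,dagan}. We do this with a covering estimate of Carl--Pajor type~\citep{carlpajor}. Our lower bound follows the pattern of the index problem in one-way communication~\citep{knr}.

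Our interactive protocol uses the center-of-gravity method~\citep{levin,newman}. \citet{blikstad} applied cutting planes to the dual linear program to obtain nearly optimal communication and query bounds for bipartite matching. Paying for privacy only in the rounds that make progress is the principle behind private multiplicative weights~\citep{hardtrothblum}. We combine these two ideas, and handle the additional difficulty that the cuts may be spread very unevenly among the agents.

\section{Preliminaries}\label{sec:prelim}

We write $c_{ij}=\dist(x_i,y_j)$ for the true costs. For an $n\times n$ matrix $U$ and a permutation $\pi$, let $U(\pi)=\sum_iU_{i\pi(i)}$ and $\OPT(U)=\min_\pi U(\pi)$. The excess cost of $\pi$ is $c(\pi)-\OPT(c)$. An unmarked norm $\|\cdot\|$ is Euclidean, and all asymptotic notation hides universal constants only.

\paragraph{Local metric privacy.}
A randomized map $\mathcal K$ on the metric space is \emph{$\eps$-private} if
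\[
\Pr[\mathcal K(x)\in A]\le e^{\eps\,\dist(x,x')}\Pr[\mathcal K(x')\in A]
\]
for all points $x,x'$ and all events $A$. In a non-interactive $\eps$-private protocol, agent $i$ sends $\mathcal K_i(x_i)$, where $\mathcal K_i$ is $\eps$-private and uses her own independent coins. The map $\mathcal K_i$ may depend on the public points and on public coins. An interactive protocol is $\eps$-private if, for every agent $i$ and every behavior of the server, the map from $x_i$ to the transcript of her exchange with the server is $\eps$-private.

In both cases the output is private with respect to the distance $\sum_i\dist(x_i,x_i')$ between datasets. Thus the following lower bound applies to all of our protocols.

\begin{theorem}[\citet{hu}]\label{thm:hu}
For all $n\ge2$, $d\ge1$ and $\eps>0$, there are $n$ public points in $\R^d$ for which every matching mechanism that is $\eps$-private with respect to $\sum_i\|x_i-x_i'\|$ has expected excess cost $\Omega(n\min\{d,\log n\}/\eps)$ on some input.
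\end{theorem}

\paragraph{Basic mechanisms.}
Privacy is preserved by post-processing, and privacy parameters add under adaptive composition. We use two standard mechanisms.

The \emph{Laplace mechanism} takes a $1$-Lipschitz map $f$ into an $r$-dimensional normed space and releases $f(x)+Z$, where $Z$ has density proportional to $e^{-\eps|z|}$ and $|\cdot|$ is the norm of that space. It is $\eps$-private, and $|Z|$ has the Gamma distribution with shape $r$ and rate $\eps$. In particular $\E|Z|=r/\eps$. We write $\Lap(\beta)$ for the real random variable with density proportional to $e^{-|z|/\beta}$.

The \emph{exponential mechanism} takes a finite set $V$ and scores $q(x,v)$ that are $1$-Lipschitz in $x$, and selects $v$ with probability proportional to $e^{-\eps q(x,v)/2}$. It is $\eps$-private. If $q^*=\min_vq(x,v)$, then the selected element satisfies
\begin{equation}\label{eq:em}
\Pr[q(x,v)>q^*+u]\le|V|e^{-\eps u/2}\quad(u\ge 0),\qquad\qquad \E[q(x,v)]\le q^*+\frac{2\ln|V|}{\eps}.
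\end{equation}

Finally, accurate costs give an accurate matching.

\begin{observation}\label{obs:plug}
If $\pi$ is optimal for a matrix $\hat c$, then $c(\pi)-\OPT(c)\le2\sum_i\max_j|\hat c_{ij}-c_{ij}|$.
\end{observation}

This holds because the costs of any one permutation under $c$ and $\hat c$ differ by at most $\sum_i\max_j|\hat c_{ij}-c_{ij}|$.

\section{Non-interactive matching}\label{sec:nonint}

We give the mechanism for $\R^d$ and its analysis in Section~\ref{sec:upper}, and the matching lower bound in Section~\ref{sec:lower}. Section~\ref{sec:general} treats general metric spaces. The proof of a standard covering lemma is in Appendix~\ref{app:net}.

\subsection{The Anchored Distances mechanism}\label{sec:upper}

We describe what a single agent does, and so we write $x$ for her point and $c_j=\|x-y_j\|$.

\paragraph{Description of the mechanism.}
Fix a public point $y_{j_0}$, which we call the anchor. Let $R=\|x-y_{j_0}\|$ and $L_j=\|y_j-y_{j_0}\|$. Let $w_j=(y_j-y_{j_0})/L_j$, with $w_j=0$ if $L_j=0$. Then
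\begin{equation}\label{eq:cos}
c_j^2=R^2-2L_jz_j+L_j^2,\qquad\text{where } z_j=\langle x-y_{j_0},w_j\rangle .
\end{equation}
The Anchored Distances mechanism (\AD) privately selects an anchor close to $x$, releases estimates of $R$ and of the numbers $z_j$, and substitutes them into~\eqref{eq:cos}.

\medskip
\begin{algorithm}[H]
\Input{public points $y_1,\dots,y_n$, private point $x$, parameter $\eps$}
select $j_0$ by the exponential mechanism with parameter $\eps/3$ and score $\|x-y_j\|$\;
$\hat R\leftarrow\|x-y_{j_0}\|+\Lap(3/\eps)$\;
$(\hat z_1,\dots,\hat z_n)\leftarrow\CL_{\eps/3}(x-y_{j_0};w_1,\dots,w_n)$\;
\Return $\hat c_j=\sqrt{\max\{0,\ \hat R^2-2L_j\hat z_j+L_j^2\}}$ for all $j$
\caption{Anchored Distances (\AD)}
\end{algorithm}
\medskip

The subroutine \CL\ estimates the inner products of a private vector $v$ with public vectors $w_1,\dots,w_n$ of length at most $1$. Let $H$ be their span, which has dimension at most $s$. If $H=\{0\}$ there is nothing to estimate. Otherwise, for $z\in H$ and $A\ge0$, define
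\[
\|z\|_W=\max_j|\langle z,w_j\rangle|,\qquad
\Delta_A(z)=\min\{\|z-u\|:u\in H,\ \|u\|_W\le A\}.
\]
Then $\|\cdot\|_W$ is a norm on $H$ with $\|z\|_W\le\|z\|$. The function $\Delta_A$ is $1$-Lipschitz in the Euclidean norm, $\Delta_0(z)=\|z\|$, and $\|z\|_W\le A+\Delta_A(z)$. The subroutine uses the following nets.

\begin{lemma}\label{lem:net}
For all real $0<k\le n$ and $r>0$, the ball $\{z\in H:\|z\|\le r\}$ has a subset $V(k,r)$ of size at most $e^{3k/2}$ such that every point of the ball is within $\|\cdot\|_W$-distance $r\sqrt{8\ln(2n/k)/k}$ of $V(k,r)$.
\end{lemma}

Given its privacy parameter $\eps$, the subroutine sets $T=\lceil(\log_2s)/6\rceil$ and, for $0\le t\le T$,
\[
k_t=\frac{s}{16^t},\qquad \eps_t=\frac{\eps}{2^{t+1}},\qquad r_t=\frac{5k_t}{\eps_t}=\frac{10s}{8^t\eps},\qquad
A_t=\sum_{\tau=1}^tr_{\tau-1}\sqrt{\frac{8\ln(2n/k_\tau)}{k_\tau}} .
\]
It starts from a Laplace estimate of $v$ and corrects it $T$ times. After round $t$, the remaining error should be the sum of a vector that is harmless, in the sense that its $\|\cdot\|_W$-norm is at most $A_t$, and a vector of Euclidean length at most $r_t$.

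\medskip
\begin{algorithm}[H]
\Input{private vector $v$, public vectors $w_1,\dots,w_n$, parameter $\eps$}
replace $v$ by its orthogonal projection on $H$\;
$v_0\leftarrow v+Z$, where $Z\in H$ has density proportional to $e^{-\eps_0\|z\|}$\;
\For{$t=1,\dots,T$}{
select $p\in V(k_t,r_{t-1})$ by the exponential mechanism with parameter $\eps_t$ and score $\Delta_{A_t}(v-v_{t-1}-p)$\;
$v_t\leftarrow v_{t-1}+p$\;}
\Return $\hat z_j=\langle v_T,w_j\rangle$ for all $j$
\caption{Chained Laplace ($\CL_\eps$)}
\end{algorithm}

\paragraph{The analysis of the mechanism.}
We prove the following guarantee. It uses \AD\ when $s>\lambda$, and plain Laplace noise otherwise.

\begin{theorem}\label{thm:upper}
For any $y_1,\dots,y_n\in\R^d$, there is an $\eps$-private map $x\mapsto(\hat c_1,\dots,\hat c_n)$ such that, for every $x\in\R^d$,
\[
\E\max_j\big|\hat c_j-\|x-y_j\|\big|=O(\kappa/\eps).
\]
Consequently, there is a non-interactive $\eps$-private protocol with expected excess cost $O(n\kappa/\eps)$.
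\end{theorem}

We first show that a nearly closest anchor makes~\eqref{eq:cos} stable. Taking the square root divides the error by roughly $c_j$, and the coefficients $R$ and $L_j$ that multiply the errors are at most roughly $2c_j$.

\begin{lemma}\label{lem:anchor}
Let $G=R-\min_jc_j$, $F=|\hat R-R|$ and $A=\max_j|\hat z_j-z_j|$. Then $|\hat c_j-c_j|\le G+3F+5A$ for every $j$.
\end{lemma}

\begin{proof}
We have $R\le c_j+G$, and hence $L_j\le c_j+R\le2c_j+G$. Truncating at zero can only move an estimate closer to $c_j^2$. Therefore, by~\eqref{eq:cos},
\[
|\hat c_j^2-c_j^2|\le F(2R+F)+2L_jA\le(2F+4A)c_j+(2FG+F^2+2GA)\le pc_j+q^2,
\]
where $p=2F+4A$ and $q=F+G+A$. Let $\delta=|\hat c_j-c_j|$. If $\delta\le q$ we are done. Otherwise let $M=\max\{\delta,c_j\}>q$. Since $M\le\hat c_j+c_j$,
\[
\delta M\le|\hat c_j^2-c_j^2|\le pM+qM .
\]
Thus $\delta\le p+q=G+3F+5A$.
\end{proof}

Next we bound the error of the subroutine.

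\begin{lemma}\label{lem:chain}
$\CL_\eps$ is $\eps$-private, and $\E\max_j|\hat z_j-\langle v,w_j\rangle|=O(\sqrt{s\lambda}/\eps)$ for every $v$.
\end{lemma}

\begin{proof}
The projection is $1$-Lipschitz and does not change the inner products. Given the earlier outputs, every score is $1$-Lipschitz in $v$. Since $\sum_t\eps_t\le\eps$, privacy follows by composition.

Let $S_t$ be the event that $\Delta_{A_t}(v-v_t)\le r_t$. The event $S_0$ says that $\|Z\|\le r_0$. We have $\E e^{\eps_0\|Z\|/2}=2^{\dim H}\le2^s$, so $S_0$ fails with probability at most $2^se^{-5s/2}\le e^{-k_0}$.

Now fix a history in which $S_{t-1}$ holds, and write $v-v_{t-1}=u+z$ with $\|u\|_W\le A_{t-1}$ and $\|z\|\le r_{t-1}$. By Lemma~\ref{lem:net}, some $p\in V(k_t,r_{t-1})$ satisfies $\|z-p\|_W\le A_t-A_{t-1}$. This $p$ has score zero. By~\eqref{eq:em}, $S_t$ then fails with probability at most $e^{3k_t/2}e^{-\eps_tr_t/2}=e^{-k_t}$.

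The choice of $T$ gives $k_t\ge s^{1/3}/16$ for all $t\le T$, and $r_T\le10\sqrt s/\eps$. Hence $S_T$ fails with probability at most
\[
\rho=(T+1)\exp(-s^{1/3}/16).
\]
When $S_T$ holds, the error $\|v-v_T\|_W$ is at most
\[
A_T+r_T\le\frac{80\sqrt8}{\eps}\sum_{t\ge1}2^{-t}\sqrt{s\big(\ln(2n/s)+t\ln16\big)}+\frac{10\sqrt s}{\eps}=O\Big(\frac{\sqrt{s\lambda}}{\eps}\Big).
\]
In all cases the error is at most $\|Z\|+\sum_tr_t\le\|Z\|+12s/\eps$, which has second moment $O(s^2/\eps^2)$. By the Cauchy--Schwarz inequality, the failure of $S_T$ contributes $O(s\sqrt\rho/\eps)=O(1/\eps)$ to the expected error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that $s\le\lambda$, so that $\kappa=s$. Then $s=d$, because $s=n$ would give $\lambda=1<s$. The agent applies the Laplace mechanism to $x$ and reports the distances from the noisy point. The expected maximum error is at most $d/\eps=\kappa/\eps$.

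Otherwise $\kappa=\sqrt{s\lambda}$, and the agent runs \AD. Given the earlier outputs, each of its three releases is $(\eps/3)$-private, so \AD\ is $\eps$-private. In the notation of Lemma~\ref{lem:anchor}, we have $\E G\le6\ln n/\eps$ by~\eqref{eq:em}, and $\E F=3/\eps$. Lemma~\ref{lem:chain}, applied for each value of the anchor, gives $\E A=O(\kappa/\eps)$. Also,
\[
\ln n\le\lambda+\log_2s\le\kappa+2\sqrt s\le3\kappa .
\]
Lemma~\ref{lem:anchor} now gives the first claim. The second follows from Observation~\ref{obs:plug}.
\end{proof}

The nets have exponential size, but they are needed only for the last logarithmic factor.

\begin{corollary}\label{cor:fast}
If $d\ge\ln n$, then \AD\ with $T=0$ takes polynomial time and gives expected excess cost $O(n\sqrt{s\log n}/\eps)$.
\end{corollary}

\begin{proof}
Let $r=\dim H$. The noise of the subroutine is $Z=\|Z\|\,\Theta$, where $\Theta$ is uniform on the unit sphere of $H$ and independent of $\|Z\|$. The standard bound $\E e^{t\langle\Theta,w_j\rangle}\le e^{t^2/(2r)}$ gives $\E\|\Theta\|_W\le\sqrt{2\ln(2n)/r}$. Since $\E\|Z\|=O(r/\eps)$, we get $\E A=O(\sqrt{s\log n}/\eps)$. As $s\ge\ln n$, the terms $\E G$ and $\E F$ are no larger in order, and we conclude as above.
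\end{proof}

\subsection{Lower bound on the excess cost}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is tight.

\begin{theorem}\label{thm:lower}
For all $n\ge2$, $d\ge1$ and $\eps>0$, there are $n$ public points in $\R^d$ for which every non-interactive $\eps$-private protocol has expected excess cost $\Omega(n\kappa/\eps)$ on some input.
\end{theorem}

We first define the hard instances as a random matrix of gains, and prove a lower bound for that matrix. We then realize the gains by Euclidean distances.

\paragraph{The family of instances.}
Let $m$ and $D$ be positive integers with $2^{m+1}D\le n$. Put $M=2^m$, $N=mD$ and $Q=\lfloor n/M\rfloor\ge2D$.

Each public index $j$ has a \emph{block} $b(j)\in\{1,\dots,Q+1\}$ and a \emph{pattern} $v(j)\in\{\pm1\}^m$. Each of the first $Q$ blocks has one index of each pattern. Block $Q+1$ holds the remaining $n-QM<M$ indices, with distinct patterns. Split $\{1,\dots,N\}$ into windows $I_0,\dots,I_{D-1}$ of size $m$. For $\sigma\in\R^N$ and a block $b$, let $\sigma[b]\in\R^m$ be the restriction of $\sigma$ to $I_{b\bmod D}$.

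We form $Q-D+1$ groups of $M$ agents each and call these agents \emph{active}. Their number is
\[
n_a=(Q-D+1)M>(Q+1)M/2>n/2 .
\]
The other agents are \emph{passive}. The random input is generated as follows.
\begin{enumerate}
\item Draw a shift $J$ uniformly from $\{0,\dots,D-1\}$.
\item Give each agent of group $g\in\{1,\dots,Q-D+1\}$ the \emph{home} block $h_i=g+J\le Q$. Give homes to the passive agents by a fixed rule that depends on $J$, so that each block is home to as many agents as it has indices.
\item Give each agent the \emph{tag} $t_i=h_i-J$.
\item Give each active agent an independent uniform \emph{secret} $\sigma_i\in\{\pm1\}^N$. For a passive agent, set $\sigma_i=0$.
\end{enumerate}
The gain from matching $i$ to $j$ is
\[
\Gamma_{ij}=4t_i\,b(j)+\frac1m\big\langle\sigma_i[b(j)],v(j)\big\rangle .
\]
The first term sorts the agents into their home blocks. The second rewards a pattern that agrees with the relevant window of the secret. The tag of an active agent is the number of her group, so her data $(t_i,\sigma_i)$ says nothing about which window is relevant.

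\begin{lemma}\label{lem:core}
Suppose that each agent sends one message, computed from $(t_i,\sigma_i)$ and her own independent coins. Suppose also that changing the secret of an active agent changes the probability of any event about her message by a factor of at most $e^{N/200}$. Then every permutation $\hat\pi$ computed from $J$ and the messages satisfies
\[
\E\Big[\max_\pi\Gamma(\pi)-\Gamma(\hat\pi)\Big]\ge0.08\,n .
\]
\end{lemma}

\begin{proof}
For a permutation $\pi$, write $b_i=b(\pi(i))$. The sequence $(b_i)$ is a rearrangement of $(h_i)$, so
\[
4\sum_it_ib_i=C_J-2\sum_i(b_i-h_i)^2,\qquad\text{where } C_J=4\sum_ih_i^2-4J\sum_ih_i .
\]
Hence $\Gamma(\pi)=C_J+\sum_ig_i(\pi)$, with
\[
g_i(\pi)=\frac1m\big\langle\sigma_i[b_i],v(\pi(i))\big\rangle-2(b_i-h_i)^2 .
\]
The first term of $g_i$ lies in $[-1,1]$, and it is zero for a passive agent.

\emph{The optimum.} Match every agent inside her home block. Within an active group, the $M$ vectors $\sigma_i[h_i]$ are independent and uniform in $\{\pm1\}^m$. For each pattern that occurs among them, give the index with that pattern to one agent who has it. Match the rest of the group arbitrarily within the block. In expectation, a fraction $1-(1-1/M)^M\ge1-1/e$ of the group is matched to its own pattern and has $g_i=1$. The other active agents have $g_i\ge-1$, and the passive agents have $g_i=0$. Therefore
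\begin{equation}\label{eq:opt}
\E\Big[\max_\pi\Gamma(\pi)-C_J\Big]\ge(1-2/e)\,n_a\ge0.26\,n_a .
\end{equation}

\emph{The protocol.} A passive agent always has $g_i\le0$. Fix an active agent $i$, and let $\mu_i\in\R^N$ be the conditional mean of $\sigma_i$ given her message. By Bayes' rule and the hypothesis, almost surely the conditional probability of each secret is at most $e^{N/200}2^{-N}$. Let $\omega\in\{\pm1\}^N$ satisfy $\langle\mu_i,\omega\rangle=\|\mu_i\|_1$. Jensen's inequality and the bound $\cosh u\le e^{u^2/2}$ give
\[
\frac{\|\mu_i\|_1}{10}\le\ln\E\big[e^{\langle\sigma_i,\omega\rangle/10}\ \big|\ \text{message of }i\big]\le\frac N{200}+N\ln\cosh\frac1{10}\le\frac N{100}.
\]
Thus $\|\mu_i\|_1\le N/10$.

If $\hat\pi$ sends $i$ outside her home block, then $g_i(\hat\pi)\le-1$. So in all cases
\[
g_i(\hat\pi)\le\frac1m\big\langle\sigma_i[h_i],v(\hat\pi(i))\big\rangle .
\]
The tag $t_i$ is a constant, so the secret and the message of $i$ are jointly independent of $J$ and of the other messages. Conditioning on $J$ and on all the messages therefore gives $\E g_i(\hat\pi)\le\E\|\mu_i[h_i]\|_1/m$. Finally, $h_i\bmod D$ is uniform and independent of $\mu_i$. Hence
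\[
\E g_i(\hat\pi)\le\frac{\E\|\mu_i\|_1}{mD}\le\frac1{10}.
\]
Summing over the agents and comparing with~\eqref{eq:opt}, the expected loss is at least $0.16\,n_a\ge0.08\,n$.
\end{proof}

Distances to a remote point are nearly linear, and this lets us realize the gains in $\R^{N+2}$.

\begin{lemma}\label{lem:embed}
If $2^{m+1}D\le n$ and $mD+2\le d$, then there are $n$ public points in $\R^d$ for which every non-interactive $\eps$-private protocol has expected excess cost at least $nm\sqrt D/(15000\,\eps)$ on some input.
\end{lemma}

\begin{proof}
Let $a=\sqrt N/(400\eps)$ and $B=2(Q+1)$. Let $\bar v(j)\in\R^N$ equal $v(j)$ on the window $I_{b(j)\bmod D}$ and zero elsewhere. In $\R\times\R\times\R^N\subseteq\R^d$, define
\[
u_j=\Big(\frac{b(j)}B,\ \sqrt{\frac34-\frac{b(j)^2}{B^2}},\ \frac{\bar v(j)}{2\sqrt m}\Big),\qquad
x_i=\big(2a\sqrt m\,Bt_i,\ 0,\ a\sigma_i\big).
\]
Each $u_j$ is a unit vector, and $\langle x_i,u_j\rangle=(a\sqrt m/2)\,\Gamma_{ij}$.

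Only finitely many points $x_i$ can occur. Choose $\Lambda$ so that all of them satisfy $\|x_i\|\le\Lambda/2$ and $\|x_i\|^2/\Lambda\le a\sqrt m/100$, and set $y_j=\Lambda u_j$. The public points do not depend on $J$ or on the secrets. Splitting $x_i$ into its components along $u_j$ and orthogonal to $u_j$ gives
\[
0\le\|x_i-y_j\|-\big(\Lambda-\langle x_i,u_j\rangle\big)\le\frac{\|x_i\|^2}{2(\Lambda-\langle x_i,u_j\rangle)}\le\frac{a\sqrt m}{100}.
\]
So the excess cost of any $\hat\pi$ is at least
\[
\frac{a\sqrt m}2\Big(\max_\pi\Gamma(\pi)-\Gamma(\hat\pi)\Big)-\frac{na\sqrt m}{100}.
\]

Changing a secret moves $x_i$ by at most $2a\sqrt N=N/(200\eps)$. Hence, once the public coins and the coins of the server are fixed, any non-interactive $\eps$-private protocol satisfies the hypotheses of Lemma~\ref{lem:core}. Its expected excess cost on the random input is at least
\[
(0.04-0.01)\,na\sqrt m=\frac{0.03\,nm\sqrt D}{400\,\eps}\ge\frac{nm\sqrt D}{15000\,\eps}.
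\]
Some input attains at least this average.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $s\le3$, then $\kappa\le3$ and the claim follows from Theorem~\ref{thm:hu}. For $s\ge4$, let
\[
s'=\lfloor s/4\rfloor\ge s/8,\qquad m=\min\{s',\lfloor\lambda\rfloor\}\ge\min\{s,\lambda\}/8,\qquad D=\lfloor s'/m\rfloor\ge1 .
\]
Then $s/16\le mD\le s/4$. It follows that $mD+2\le s\le d$ and $2^{m+1}D\le2\cdot(2n/s)\cdot(s/4)=n$, so Lemma~\ref{lem:embed} applies. Finally,
\[
m\sqrt D=\sqrt{m\cdot mD}\ge\sqrt{s\min\{s,\lambda\}/128}=\kappa/\sqrt{128}. \qedhere
\]
\end{proof}

By Observation~\ref{obs:plug}, the bound on the distance estimates in Theorem~\ref{thm:upper} is also optimal.

\subsection{General metric spaces}\label{sec:general}

The square root in Theorem~\ref{thm:upper} comes from Euclidean geometry. In general, one cannot improve on adding noise directly to the vector of distances, as proposed in~\citep{hu}.

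\begin{theorem}\label{thm:general}
In every metric space, there is a non-interactive $\eps$-private protocol with expected excess cost at most $2n^2/\eps$. For $n\ge4$, there are $n$ public points in $(\R^n,\|\cdot\|_\infty)$ for which every non-interactive $\eps$-private protocol has expected excess cost $\Omega(n^2/\eps)$ on some input.
\end{theorem}

\begin{proof}
The map $x\mapsto(\dist(x,y_j))_j$ is $1$-Lipschitz into $(\R^n,\|\cdot\|_\infty)$. The Laplace mechanism for this norm has expected maximum error $n/\eps$, and Observation~\ref{obs:plug} gives the upper bound.

For the lower bound, take the family of Section~\ref{sec:lower} with $m=1$ and $N=D=\lfloor n/4\rfloor$. Let $a=N/(400\eps)$ and $x_i=(a\Gamma_{i1},\dots,a\Gamma_{in})$. Let $y_j$ be $\Lambda$ times the $j$th standard basis vector, where $\Lambda\ge2\|x_i\|_\infty$ for all points $x_i$ that can occur. Then $\|x_i-y_j\|_\infty=\Lambda-a\Gamma_{ij}$. Changing a secret moves $x_i$ by at most $2a=N/(200\eps)$. By Lemma~\ref{lem:core}, the expected excess cost is at least $0.08\,na=\Omega(n^2/\eps)$.
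\end{proof}

\section{Interactive matching}\label{sec:int}

We now let the server ask adaptive questions, and we allow an arbitrary metric space. The proof of a standard proximity lemma is in Appendix~\ref{app:prox}.

A pair $(p,q)\in\R^n\times\R^n$ is a \emph{feasible dual} for a matrix $U$ if $p_i+q_j\le U_{ij}$ for all $i,j$. Its value is $\val(p,q)=\sum_ip_i+\sum_jq_j$. By linear programming duality, the largest value of a feasible dual is $\OPT(U)$.

\paragraph{Description of the mechanism.}
The server first collects a crude estimate of the costs, which confines the search for an optimal dual to a cube. It then repeatedly proposes the centroid of the remaining region and asks the agents whether one of their constraints is violated. It also maintains a matrix $U$ of upper bounds on the costs. The parameters are
\[
\ell=\ln(2n),\qquad L=12\ell,\qquad \alpha=\frac{2nL}\eps,\qquad T=\lceil30n\ell\rceil,\qquad \beta_k=\frac{6kH_T}{\eps}\quad(1\le k\le T),
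\]
where $H_T=1+\frac12+\dots+\frac1T$.

An agent answers questions in \emph{epochs}, starting with epoch $1$. At the start of epoch $k$, agent $i$ secretly draws $\xi\sim\Lap(\beta_k)$. On a question $(j,\theta)$, she draws a fresh $\nu\sim\Lap(\beta_k)$ and answers \textsc{yes} if
\[
c_{ij}+\nu+2L\beta_k\le\theta+\xi ,
\]
and \textsc{no} otherwise. A \textsc{yes} ends the epoch, and she answers nothing after epoch $T$. Her answers become less precise as she supplies more cuts, but the loss is only linear in $k$. This is why the total error will depend only on the total number of cuts.

\medskip
\begin{algorithm}[H]
each agent $i$ sends $\tilde c_{ij}=c_{ij}+\Lap(2n/\eps)$ for all $j$, with independent noise\;
$U_{ij}\leftarrow\tilde c_{ij}+\alpha$ for all $i,j$\;
$K\leftarrow$ the cube in $\R^{2n}$ of half-side $6n\alpha$ centered at an optimal dual for $\tilde c$\;
\For{$T$ rounds}{
$(p,q)\leftarrow$ the centroid of $K$\;
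for the pairs $(i,j)$ in a fixed order, ask agent $i$ the question $(j,p_i+q_j)$; stop at the first \textsc{yes}\;
\eIf{some pair $(i,j)$ produced a \textsc{yes}}{
$U_{ij}\leftarrow\max\{\tilde c_{ij}-\alpha,\ \min\{U_{ij},p_i+q_j\}\}$\;
$K\leftarrow K\cap\{(p',q'):p_i'+q_j'\le p_i+q_j\}$ \hfill(constraint cut)\;}{
$K\leftarrow K\cap\{(p',q'):\val(p',q')\ge\val(p,q)\}$ \hfill(objective cut)\;}}
\Return a permutation that is optimal for $U$
\caption{Private Cutting Planes (\PCP)}
\end{algorithm}
\medskip

Each round has at most one \textsc{yes}, so no agent is ever questioned after epoch $T$. The update rule guarantees that $|U_{ij}-\tilde c_{ij}|\le\alpha$ at all times.

\paragraph{The analysis of the mechanism.}

\begin{theorem}\label{thm:int}
In every metric space, \PCP\ is $\eps$-private and has expected excess cost $O(n\log^3n/\eps)$ on every input.
\end{theorem}

Privacy follows from the usual sparse vector argument, which we repeat for metric privacy.

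\begin{lemma}\label{lem:priv}
\PCP\ is $\eps$-private.
\end{lemma}

\begin{proof}
Fix an agent and two possible points for her at distance $\delta$. Each of her costs differs by at most $\delta$ between the two points, so her first message is $(\eps/2)$-private.

Fix the coins of the server and her first message. Her answers then determine the questions. Consider a fixed answer sequence for epoch $k$, consisting of some \textsc{no}s and at most one final \textsc{yes}. Take noise values that produce this sequence at the first point. Decrease $\xi$ by $\delta$ and, if there is a \textsc{yes}, decrease its noise $\nu$ by $2\delta$. The new values produce the same sequence at the second point. This translation changes the density of the noise by a factor of at most $e^{3\delta/\beta_k}$.

The epochs use independent noise, and $\sum_{k=1}^T3/\beta_k=\eps/2$. The lemma follows by composition.
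\end{proof}

For accuracy, we need two facts. The first is Gr\"unbaum's theorem~\citep{grunbaum}: a closed halfspace whose boundary passes through the centroid of a convex body contains at least a $1/e$ fraction, and at most a $1-1/e$ fraction, of its volume. The second shows that the initial cube is large enough.

\begin{lemma}\label{lem:prox}
If $|U_{ij}-\tilde c_{ij}|\le\alpha$ for all $i,j$, then every optimal dual for $\tilde c$ is within $\ell_\infty$-distance $5n\alpha$ of an optimal dual for $U$.
\end{lemma}

Let $\mathcal G$ be the event that every Laplace variable that is used has absolute value at most $L$ times its scale.

\begin{lemma}\label{lem:good}
On $\mathcal G$, the excess cost of \PCP\ is at most $2n/\eps+24LH_T(n+T)/\eps$.
\end{lemma}

\begin{proof}
On $\mathcal G$ we have $|\tilde c_{ij}-c_{ij}|\le\alpha$. Moreover, in epoch $k$, a \textsc{yes} to the question $(j,\theta)$ implies $c_{ij}\le\theta$, and a \textsc{no} implies $c_{ij}>\theta-4L\beta_k$. It follows that $U\ge c$ entrywise at all times. It also follows that a constraint cut sets $U_{ij}$ to $\min\{U_{ij},p_i+q_j\}$, and that the entries of $U$ never increase.

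From now on, let $U$ be the final matrix. Every feasible dual for $U$ satisfies all the constraint cuts. By Lemma~\ref{lem:prox}, there is an optimal dual $(p^*,q^*)$ for $U$ within distance $5n\alpha$ of the center of the initial cube. Let
\[
S=(p^*,q^*)-[0,1/\eps]^{2n}.
\]
The set $S$ has volume $\eps^{-2n}$, and it lies in the initial cube because $1/\eps\le n\alpha$. Each of its points is a feasible dual for $U$ of value at least $\OPT(U)-2n/\eps$.

Since $\ell\le n$, the side of the initial cube is $12n\alpha=288n^2\ell/\eps\le(2n)^6/\eps$. By Gr\"unbaum's theorem, $K$ has positive volume in every round, and its final volume is at most
\[
\eps^{-2n}e^{12n\ell}(1-1/e)^T\le\eps^{-2n}e^{12n\ell-13n\ell}<\eps^{-2n}.
\]
So some point of $S$ is removed, necessarily by an objective cut. In that round, the centroid satisfies
\[
\val(p,q)>\OPT(U)-2n/\eps ,
\]
and every question is answered \textsc{no}. Let $k_i$ be the epoch of agent $i$ in that round. Then $p_i+q_j<c_{ij}+4L\beta_{k_i}$ for all $i,j$. There are at most $T$ answers \textsc{yes} in total, so $\sum_ik_i\le n+T$. Summing the inequalities along an optimal permutation for $c$ gives
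\[
\val(p,q)\le\OPT(c)+4L\sum_i\beta_{k_i}\le\OPT(c)+\frac{24LH_T(n+T)}\eps .
\]
The output $\hat\pi$ satisfies $c(\hat\pi)\le U(\hat\pi)=\OPT(U)$, and the lemma follows from the last two displays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Privacy is Lemma~\ref{lem:priv}. We have $L=O(\log n)$, $H_T=O(\log n)$ and $T=O(n\log n)$, so the bound of Lemma~\ref{lem:good} is $O(n\log^3n/\eps)$. It remains to account for the complement of $\mathcal G$.

The noise can be generated by rescaling independent $\Lap(1)$ variables that are drawn in advance. Since $T\le31n^2$, at most $n^2+nT+n^2T\le6(2n)^4$ of them are needed. Each exceeds $L$ in absolute value with probability $(2n)^{-12}$. Thus $\mathcal G$ fails with probability at most $6(2n)^{-8}$.

By Observation~\ref{obs:plug}, the excess cost is always at most $2n(\alpha+\max_{i,j}|\tilde c_{ij}-c_{ij}|)$. This quantity has second moment $O(n^6/\eps^2)$. By the Cauchy--Schwarz inequality, the complement of $\mathcal G$ contributes $O(1/\eps)$ to the expected excess cost.
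\end{proof}

Together, Theorems~\ref{thm:lower}, \ref{thm:general} and~\ref{thm:int} show that interaction reduces the worst-case error per agent from $\Theta(\sqrt n/\eps)$ in $\R^n$, and from $\Theta(n/\eps)$ in general metric spaces, to $O(\log^3n/\eps)$. By Theorem~\ref{thm:hu}, it cannot reduce this error below $\Omega(\log n/\eps)$.

\begin{thebibliography}{99}

\bibitem[Andr\'es et~al.(2013)]{andres}
M.~E. Andr\'es, N.~E. Bordenabe, K.~Chatzikokolakis, and C.~Palamidessi.
Geo-indistinguishability: Differential privacy for location-based systems. In \emph{CCS}, 2013.

\bibitem[Blikstad et~al.(2022)]{blikstad}
J.~Blikstad, J.~van~den Brand, Y.~Efron, S.~Mukhopadhyay, and D.~Nanongkai.
Nearly optimal communication and query complexity of bipartite matching. In \emph{FOCS}, 2022.

\bibitem[Carl and Pajor(1988)]{carlpajor}
B.~Carl and A.~Pajor.
Gelfand numbers of operators with values in a Hilbert space. \emph{Inventiones Mathematicae}, 94, 1988.

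\bibitem[Chatzikokolakis et~al.(2013)]{chatzikokolakis}
K.~Chatzikokolakis, M.~E. Andr\'es, N.~E. Bordenabe, and C.~Palamidessi.
Broadening the scope of differential privacy using metrics. In \emph{PETS}, 2013.

\bibitem[Cook et~al.(1986)]{cook}
W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos.
Sensitivity theorems in integer linear programming. \emph{Mathematical Programming}, 34, 1986.

\bibitem[Dagan and Kur(2022)]{dagan}
Y.~Dagan and G.~Kur.
A bounded-noise mechanism for differential privacy. In \emph{COLT}, 2022.

\bibitem[Duchi et~al.(2013)]{duchi}
J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright.
Local privacy and statistical minimax rates. In \emph{FOCS}, 2013.

\bibitem[Dwork et~al.(2009)]{dnrrv}
C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan.
On the complexity of differentially private data release: Efficient algorithms and hardness results. In \emph{STOC}, 2009.

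\bibitem[Dwork and Roth(2014)]{dworkroth}
C.~Dwork and A.~Roth.
The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9, 2014.

\bibitem[Feyisetan et~al.(2020)]{feyisetan}
O.~Feyisetan, B.~Balle, T.~Drake, and T.~Diethe.
Privacy- and utility-preserving textual analysis via calibrated multivariate perturbations. In \emph{WSDM}, 2020.

\bibitem[Ghazi et~al.(2021)]{ghazi}
B.~Ghazi, R.~Kumar, and P.~Manurangsi.
On avoiding the union bound when answering multiple differentially private queries. In \emph{COLT}, 2021.

\bibitem[Gr\"unbaum(1960)]{grunbaum}
B.~Gr\"unbaum.
Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics}, 10, 1960.

\bibitem[Hardt and Rothblum(2010)]{hardtrothblum}
M.~Hardt and G.~N. Rothblum.
A multiplicative weights mechanism for privacy-preserving data analysis. In \emph{FOCS}, 2010.

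\bibitem[Hardt and Talwar(2010)]{hardttalwar}
M.~Hardt and K.~Talwar.
On the geometry of differential privacy. In \emph{STOC}, 2010.

\bibitem[Hsu et~al.(2014)]{hsu}
J.~Hsu, Z.~Huang, A.~Roth, T.~Roughgarden, and Z.~S. Wu.
Private matchings and allocations. In \emph{STOC}, 2014.

\bibitem[Hu et~al.(2026)]{hu}
H.~B. Hu, D.~Nguyen, and M.~A. Rahimian.
Matching under metric privacy. arXiv:2611.31208, 2026.

\bibitem[Joseph et~al.(2020)]{joseph}
M.~Joseph, J.~Mao, and A.~Roth.
Exponential separations in local differential privacy. In \emph{SODA}, 2020.

\bibitem[Kasiviswanathan et~al.(2011)]{klnrs}
S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith.
What can we learn privately? \emph{SIAM Journal on Computing}, 40, 2011.

\bibitem[Kremer et~al.(1999)]{knr}
I.~Kremer, N.~Nisan, and D.~Ron.
On randomized one-round communication complexity. \emph{Computational Complexity}, 8, 1999.

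\bibitem[Ledoux and Talagrand(1991)]{ledoux}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Levin(1965)]{levin}
A.~Yu. Levin.
On an algorithm for the minimization of convex functions. \emph{Soviet Mathematics Doklady}, 6, 1965.

\bibitem[Mahabadi et~al.(2018)]{mmmr}
S.~Mahabadi, K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn.
Nonlinear dimension reduction via outer bi-Lipschitz extensions. In \emph{STOC}, 2018.

\bibitem[McSherry and Talwar(2007)]{mcsherry}
F.~McSherry and K.~Talwar.
Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[Narayanan and Nelson(2019)]{narayanan}
S.~Narayanan and J.~Nelson.
Optimal terminal dimensionality reduction in Euclidean space. In \emph{STOC}, 2019.

\bibitem[Newman(1965)]{newman}
D.~J. Newman.
Location of the maximum on unimodal surfaces. \emph{Journal of the ACM}, 12, 1965.

\bibitem[Sealfon(2016)]{sealfon}
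A.~Sealfon.
Shortest paths and distances with differential privacy. In \emph{PODS}, 2016.

\bibitem[\v{S}id\'ak(1967)]{sidak}
Z.~\v{S}id\'ak.
Rectangular confidence regions for the means of multivariate normal distributions. \emph{Journal of the American Statistical Association}, 62, 1967.

\bibitem[Steinke and Ullman(2016)]{steinke}
T.~Steinke and J.~Ullman.
Between pure and approximate differential privacy. \emph{Journal of Privacy and Confidentiality}, 7, 2016.

\end{thebibliography}

\appendix

\section{Missing proof from Section~\ref{sec:nonint}}\label{app:net}

Lemma~\ref{lem:net} is a known type of entropy estimate~\citep{carlpajor}. We prove it with the Gaussian translation argument for the dual Sudakov inequality~\citep{ledoux}. We use \v{S}id\'ak's inequality~\citep{sidak}: for every centered Gaussian vector $(g_1,\dots,g_n)$ and every $a>0$,
\[
\Pr[\,|g_j|\le a\text{ for all }j\,]\ge\prod_j\Pr[\,|g_j|\le a\,].
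\]

\begin{proof}[Proof of Lemma~\ref{lem:net}]
By scaling, we may assume that $r=\sqrt k$. Let $a=\sqrt{2\ln(2n/k)}$, let $P=\{z\in H:\|z\|_W\le a\}$, and let $\gamma$ be the standard Gaussian measure on $H$. A centered Gaussian of variance at most $1$ exceeds $a$ in absolute value with probability at most $e^{-a^2/2}=k/(2n)\le1/2$. By \v{S}id\'ak's inequality,
\[
\gamma(P)\ge\Big(1-\frac k{2n}\Big)^n\ge e^{-k}.
\]
Since $P$ is symmetric, every $p\in H$ with $\|p\|\le\sqrt k$ satisfies
\[
\gamma(P+p)=e^{-\|p\|^2/2}\int_P\cosh\langle p,z\rangle\,d\gamma(z)\ge e^{-3k/2}.
\]
If points $p$ of the ball have pairwise $\|\cdot\|_W$-distances greater than $2a$, then the sets $P+p$ are disjoint. So there are at most $e^{3k/2}$ such points. Let $V(k,r)$ be a maximal set of this kind. Every point of the ball is then within $\|\cdot\|_W$-distance $2a=r\sqrt{8\ln(2n/k)/k}$ of it.
\end{proof}

\section{Missing proof from Section~\ref{sec:int}}\label{app:prox}

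Lemma~\ref{lem:prox} is a proximity bound of the kind proved for general linear programs in~\citep{cook}. For the assignment problem it has a short direct proof.

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
Let $(\tilde p,\tilde q)$ be an optimal dual for $\tilde c$, and put $w_{ij}=U_{ij}-\tilde p_i-\tilde q_j\ge-\alpha$. By complementary slackness, an optimal permutation for $\tilde c$ has $w$-cost at most $n\alpha$. Let $\pi$ be optimal for $U$. It is then optimal for $w$, so $w(\pi)\le n\alpha$ and
\[
\sum_i\max\{0,w_{i\pi(i)}\}\le2n\alpha .
\]

Form a directed graph on the columns, with an arc $\pi(i)\to j$ of length $w_{ij}-w_{i\pi(i)}$ for each $i$ and $j$. It has no negative cycle, because $\pi$ is optimal. Let $z_j$ be the least length of a path that ends at $j$, where the empty path is allowed. A simple path has fewer than $n$ arcs, and their tails are distinct. Hence $-3n\alpha\le z_j\le0$. Also,
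\[
z_j\le z_{\pi(i)}+w_{ij}-w_{i\pi(i)}\qquad\text{for all }i,j .
\]
Set $q_j=\tilde q_j+z_j$ and $p_i=\tilde p_i+w_{i\pi(i)}-z_{\pi(i)}$. The last display says that $p_i+q_j\le U_{ij}$, and equality holds when $j=\pi(i)$. So $(p,q)$ is an optimal dual for $U$. Finally, $|q_j-\tilde q_j|\le3n\alpha$ and $-\alpha\le p_i-\tilde p_i\le5n\alpha$.
\end{proof}

\end{document}
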